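\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\newcommand{\defterm}[1]{\emph{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kc}{\mathbf{K}_{\mathrm{cx}}}
\newcommand{\Kt}{\mathbf{K}_{\mathrm{tr}}}
\newcommand{\gtp}{\mathrm{gtp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Tame Abstract Elementary Classes Need Not Be Short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

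\begin{abstract}
We construct a tame, $\omega$-stable abstract elementary class with amalgamation which is type short if and only if there is an $\omega_1$-strongly compact cardinal. Its models are contractible complexes. A variant built from trees is even fully tame, and is not short in $L$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GV}, Grossberg and VanDieren called an abstract elementary class (AEC) \emph{tame} if the Galois type of an element is determined by its restrictions to small parts of the domain. Boney \cite{Boney} introduced the companion notion of \emph{shortness}: the type of a long sequence is determined by the types of its short subsequences. He proved that every AEC below a strongly compact cardinal has both properties. He also proved that shortness over the empty set implies \emph{full tameness}, that is, tameness for sequences of every length.

The global independence relations of \cite{BG,Vasey} are constructed assuming full tameness and shortness, whereas much of the remaining theory needs only tameness; see the survey \cite{BV}. To our knowledge, no example separating these hypotheses is known, and the following question has remained open.

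\begin{question}\label{question:main}
Let $\K$ be an AEC with amalgamation.
\begin{enumerate}
\item If $\K$ is tame, must it be short? Must it be fully tame?
\item If $\K$ is fully tame, must it be short?
\end{enumerate}
\end{question}

The failures of locality exhibited in \cite{HS,BK,BS,BU,HMW} are already failures of tameness, so they do not bear on the question. By Boney's theorem, both parts have positive answers if there is a proper class of strongly compact cardinals. We show that neither has a positive answer in ZFC, even for $\omega$-stable classes with countable L\"owenheim--Skolem number.

For (1), we give an $\omega$-stable, ${<}\aleph_0$-tame class $\Kc$ with the following property (Theorem \ref{thm:complexes}). For every regular uncountable $\kappa$, it is ${<}\kappa$-short if and only if it is fully ${<}\kappa$-tame, if and only if $\kappa$ is $\omega_1$-strongly compact. So for countable L\"owenheim--Skolem number, a positive answer to (1) is equivalent to the existence of such a cardinal (Corollary \ref{cor:equivalence}). For (2), we give an $\omega$-stable, fully ${<}\aleph_1$-tame class $\Kt$ whose shortness is equivalent to a compactness property of graphs (Theorem \ref{thm:trees}). This class is never ${<}\aleph_1$-short, and it is not ${<}\kappa$-short for any $\kappa$ if $V=L$ (Corollary \ref{cor:L}).

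The method comes from Campion and Ye \cite{CY}. In order to realize homotopy types by AECs, they took as models the \emph{contractible} presheaves on a small category, and observed that contractibility survives unions and gluing. The class $\Kc$ is an instance of their construction. Our observation is that in such a class the obstruction to amalgamating over a subset is a cohomology class of that subset. It vanishes over models, which are contractible, and it is easily controlled over a finite extension of a model. Over a large subset it can be nonzero while vanishing on all small parts. In $\Kt$ we impose contractibility fibrewise over a graph.

Several other ingredients are borrowed. Extensions of abelian groups were used to produce non-locality by Baldwin and Shelah \cite{BS}, and filters by Boney and Unger \cite{BU}. The link between $\omega_1$-strong compactness and homomorphisms to $\ints$ is as in \cite{BM}. Hiding a $\ints/2$-valued cocycle in the fibres of a model goes back to Hart and Shelah \cite{HS}.

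Section \ref{sec:examples} contains explicit sequences witnessing the failure of shortness, built from a mapping telescope and from ladder systems.

\subsection*{Conventions}
We work in ZFC. Cohomology has integer coefficients. Sorts are coded by unary predicates, and a partial function is made total by returning its first argument where it is undefined. We write $\gen{B}$ for the substructure generated by a set $B$. Such a substructure may be empty, and it need not belong to the class under discussion. For the basics of AECs we refer to \cite{Baldwin}.

\section{Background on complexes and filters}

By a \defterm{complex} we mean a semi-simplicial set in which the vertices of each simplex are pairwise distinct. Ordered simplicial complexes are examples. We identify a complex with its set of simplices. The union of two complexes along a common subcomplex is again a complex. The \defterm{cone} $CX$ is obtained by joining a new vertex to every simplex of $X$; it is a contractible complex containing $X$. A cochain on a subcomplex can always be extended by zero.

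\begin{fact}\label{fact:contr}
The union of a chain of contractible complexes is contractible. Every subset $B$ of a contractible complex lies in a contractible subcomplex of cardinality at most $|B|+\aleph_0$.
\end{fact}

Both statements follow from Whitehead's theorem, because a map from a sphere or a disc has image in a finite subcomplex. For the second, adjoin null-homotopies for all homotopy classes of spheres in the subcomplex built so far, and repeat $\omega$ times.

\begin{Def}[\cite{BM}]
An uncountable cardinal $\kappa$ is \defterm{$\omega_1$-strongly compact} if every $\kappa$-complete filter, on any set, extends to a countably complete ultrafilter.
\end{Def}

This property passes to larger cardinals. So if there is such a cardinal, there is a regular one.

\begin{fact}[\L o\'s, Eda {\cite{Eda}}; see {\cite[Chapter III]{EM}}]\label{fact:eda}
Let $S$ be a set. Every homomorphism $\ints^S\to\ints$ is a finite integer combination of maps $f\mapsto\lim_U f$, where $U$ is a countably complete ultrafilter on $S$, possibly principal.
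\end{fact}

\begin{lem}\label{lem:phantom}
Let $\kappa$ be an uncountable cardinal which is not $\omega_1$-strongly compact. Then there are a complex $X=P\cup M$, with $P$ a subcomplex and $M$ an infinite contractible subcomplex, and a nonzero class $\xi\in H^2(X)$ which restricts to zero on $P\cup M'$ for every subcomplex $M'\subseteq M$ of cardinality less than $\kappa$.
\end{lem}
\begin{proof}
Let $F$ be a $\kappa$-complete filter on a set $S$ with no countably complete ultrafilter extension. In particular $F$ is infinite. Let $P$ be the CW complex with one vertex, a loop $[f]$ for each $f\in\ints^S$, and a $2$-cell attached along $[f][g][f+g]^{-1}$ for each pair $f,g$. Form $X$ by attaching a disc $D_Y$ along the loop $[1_Y]$ for each $Y\in F$. Let $M$ be the union of these closed discs. It is a wedge of discs, hence contractible.

Let $z$ be the cellular $2$-cochain which is $1$ on each $D_Y$ and $0$ on the cells of $P$, and let $\xi$ be its class. A cellular $1$-cochain is a function $\phi:\ints^S\to\ints$. It satisfies $\delta\phi=z$ on $P$ exactly when it is additive, and on $D_Y$ exactly when $\phi(1_Y)=1$.

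Suppose $\phi$ is additive. By Fact \ref{fact:eda} it is a combination of limits along countably complete ultrafilters $U_1,\dots,U_n$. None of these contains $F$, so some $Y\in F$ belongs to none of them. Then $\phi(1_Y)=0$. Hence $\xi\neq0$.

On the other hand, fewer than $\kappa$ members $Y$ of $F$ have a common point $s$. The map $\phi(f)=f(s)$ is then a primitive of $z$ on the union of $P$ and the corresponding discs.

Finally, subdivide $X$ to a simplicial complex in which each cell is a union of finitely many simplices, and order the vertices. Fewer than $\kappa$ simplices of $M$ lie in fewer than $\kappa$ of the discs.
\end{proof}

\section{Abstract Elementary Classes and Galois Types}

Both of our classes are ordered by the substructure relation. A class of structures in a countable vocabulary, ordered in this way, is an AEC with L\"owenheim--Skolem number $\aleph_0$ as soon as the following hold. It is closed under isomorphisms and unions of chains, and every subset $B$ of a member lies in a substructure which belongs to the class and has cardinality at most $|B|+\aleph_0$. We call the members of the class \defterm{models}.

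\begin{Def}
Let $\K$ be an AEC with amalgamation, let $N_1,N_2\in\K$, and let $B$ be a common subset. We say that $N_1$ and $N_2$ \defterm{amalgamate over $B$} if there are $\K$-embeddings $f_i:N_i\to N$ which agree on $B$. Given sequences $\bar a_i$ in $N_i$ of the same length, we write $\gtp(\bar a_1/B;N_1)=\gtp(\bar a_2/B;N_2)$ if in addition one can arrange that $f_1(\bar a_1)=f_2(\bar a_2)$. The resulting equivalence classes are the \defterm{Galois types} over $B$.
\end{Def}

\begin{Def}[\cite{GV,Boney}]
Let $\kappa$ be an infinite cardinal. Below, $p$ and $q$ range over distinct Galois types of the same length over a model $M$.
\begin{enumerate}
\item $\K$ is \defterm{fully ${<}\kappa$-tame} if $p$ and $q$ always have distinct restrictions to some subset of $M$ of cardinality less than $\kappa$.
\item $\K$ is \defterm{${<}\kappa$-tame} if the same holds for types of length $1$.
\item $\K$ is \defterm{${<}\kappa$-short} if $p$ and $q$ always have distinct restrictions to some set of fewer than $\kappa$ coordinates.
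\end{enumerate}
We omit $\kappa$ to mean that the property holds for some $\kappa$. The class is \defterm{stable in $\mu$} if there are at most $\mu$ types of length $1$ over each model of cardinality $\mu$. For $\mu=\aleph_0$ we say \defterm{$\omega$-stable}.
\end{Def}

\begin{rmk}\label{rmk:reduction}
We will use the following reduction repeatedly. Suppose $p=\gtp(\bar a_1/M;N_1)$ and $q=\gtp(\bar a_2/M;N_2)$. If the quantifier-free types of $\bar a_1$ and $\bar a_2$ over $M$ differ, then $p$ and $q$ already differ on finitely many coordinates and over a finite subset of $M$. Otherwise we may rename elements so that $\bar a_1=\bar a_2=\bar a$, and so that $A=\gen{\bar aM}$ is a common substructure of $N_1$ and $N_2$. Then the restrictions of $p$ and $q$ to a subsequence $\bar a'$ and a subset $B\subseteq M$ agree if and only if $N_1$ and $N_2$ amalgamate over $\gen{\bar a'B}$.
\end{rmk}

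\begin{fact}[Boney {\cite{Boney}}]\label{fact:boney}
Let $\kappa$ be regular and $\omega_1$-strongly compact. Then every AEC with amalgamation and countable L\"owenheim--Skolem number is fully ${<}\kappa$-tame and ${<}\kappa$-short.
\end{fact}

Boney states this for strongly compact $\kappa$, so we recall why the weaker hypothesis suffices. By \cite[Theorem 4.3]{Boney}, such a class and its embeddings are closed under countably complete ultraproducts, and the ultrapower maps are $\K$-embeddings. Suppose two types of length $\alpha$ over $M$ agree on each subset $s\subseteq\alpha\sqcup M$ of cardinality less than $\kappa$, and choose an amalgam $N_s$ witnessing this. The sets $\{s: x\in s\}$, for $x\in\alpha\sqcup M$, generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $U$. Then $\prod_s N_s/U$ witnesses that the two types are equal.

\section{The constructions}

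\begin{Def}[Contractible complexes with a cocycle]
Let $\Kc$ be the class of pairs $(X,c)$, where $X$ is a contractible complex and $c$ is an integer-valued $3$-cocycle on $X$. The universe of the structure is the set of simplices. The vocabulary consists of the face maps, together with unary predicates recording the dimension of a simplex and the value of $c$ on it.
\end{Def}

\begin{rmk}
Let $\calC$ be the countable category whose objects are standard simplices equipped with a $3$-cocycle, and whose morphisms are the face inclusions preserving the cocycle. A presheaf on $\calC$ is a semi-simplicial set with a $3$-cocycle. Thus $\Kc$ is the class attached to $\calC$ in \cite[Section 4]{CY}. The classifying space of $\calC$ is a $K(\ints,3)$.
\end{rmk}

For any complex $X$ and any $2$-cochain $b$ on $X$, extend $b$ by zero to a cochain $\tilde b$ on $CX$, and put $C(X,b)=(CX,\delta\tilde b)$. This is a model of $\Kc$ containing $(X,\delta b)$ as a substructure.

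In the other direction, let $N=(X,c)\in\Kc$. Since $H^3(X)=0$, we have $c=\delta b_N$ for some $2$-cochain $b_N$. Since $H^2(X)=0$, the cochain $b_N$ is unique up to a coboundary. So if $A$ is a common substructure of $N_1,N_2\in\Kc$, there is a well-defined class
\[
d_A(N_1,N_2)=\bigl[\,b_{N_1}|_A-b_{N_2}|_A\,\bigr]\in H^2(A).
\]
It is compatible with restriction to substructures of $A$.

\begin{lem}\label{lem:obstruction}
$N_1$ and $N_2$ amalgamate over $A$ if and only if $d_A(N_1,N_2)=0$.
\end{lem}
\begin{proof}
Suppose $f_i:N_i\to N$ agree on $A$. We may take $b_{N_i}=f_i^*b_N$, and these cochains agree on $A$.

Conversely, suppose $b_{N_1}|_A-b_{N_2}|_A=\delta e$. Extend $e$ by zero to $N_2$ and replace $b_{N_2}$ by $b_{N_2}+\delta e$. Now the two cochains agree on $A$, so they define a cochain $b$ on the pushout $N_1\cup_AN_2$. The model $C(N_1\cup_AN_2,b)$ is an amalgam.
\end{proof}

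\begin{lem}\label{lem:finite}
Let $Q\cup M$ be a complex, where $Q$ is a finite subcomplex and $M$ is a contractible subcomplex. Then there is a finite subcomplex $B'\subseteq M$ such that $H^2(Q\cup M)\to H^2(Q\cup B')$ is injective.
\end{lem}
\begin{proof}
Put $B=Q\cap M$. Since $H_1(B)$ is finitely generated and $H_1(M)=0$, there is a finite subcomplex $B'$ with $B\subseteq B'\subseteq M$ such that $H_1(B)\to H_1(B')$ is zero. Then $H^1(B')\to H^1(B)$ is zero as well.

Since $H^2(M)=0$, any class in $H^2(Q\cup M)$ is represented by a cocycle $z$ vanishing on $M$. Suppose $z=\delta e$ on $Q\cup B'$. Then $e|_{B'}$ is a cocycle, so $e|_B=\delta g$ for some $0$-cochain $g$. Extend $g$ by zero to $Q$. The cochain $e|_Q-\delta g$ is a primitive of $z$ on $Q$ which vanishes on $B$. Its extension by zero is a primitive of $z$ on $Q\cup M$.
\end{proof}

\begin{thm}\label{thm:complexes}
$\Kc$ is an AEC with countable L\"owenheim--Skolem number, amalgamation, joint embedding and no maximal models. It is ${<}\aleph_0$-tame and stable in every infinite cardinal. For a regular uncountable cardinal $\kappa$, the following are equivalent:
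\begin{enumerate}
\item $\Kc$ is ${<}\kappa$-short;
\item $\Kc$ is fully ${<}\kappa$-tame;
\item $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{thm}
\begin{proof}
The class is an AEC with countable L\"owenheim--Skolem number by Fact \ref{fact:contr}. Amalgamation and joint embedding follow from Lemma \ref{lem:obstruction}, because $H^2(A)=0$ when $A$ is contractible or empty. Each model $N$ is a proper substructure of $C(N,b_N)$.

Let $p\neq q$ be types of finite length over $M$. By Remark \ref{rmk:reduction}, we may assume that they are realized by the same tuple $\bar a$ in $N_1$ and $N_2$, with common substructure $A=Q\cup M$, where $Q=\gen{\bar a}$ is finite. Then $d_A(N_1,N_2)\neq0$. Choose $B'$ as in Lemma \ref{lem:finite}. The class $d_{Q\cup B'}(N_1,N_2)$ is nonzero, so $p$ and $q$ differ over the finite set $B'$. This proves ${<}\aleph_0$-tameness, in fact for all finite tuples.

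The quantifier-free type of $\bar a$ over $M$ is determined by the finite structure $(Q,\bar a)$, a subcomplex of $Q$, and an embedding of that subcomplex in $M$. So there are at most $|M|+\aleph_0$ such types. Fix one, realized in $N_1$. We have $d_A(N_2,N_3)=d_A(N_1,N_3)-d_A(N_1,N_2)$. Hence the Galois type of $\bar a$ in $N_2$ is determined by $d_A(N_1,N_2)$, which lies in a countable group by Lemma \ref{lem:finite}. This proves stability.

Condition (3) implies (1) and (2) by Fact \ref{fact:boney}. Suppose that (3) fails. Take $X=P\cup M$ and $\xi$ as in Lemma \ref{lem:phantom}, and let $z$ be a cocycle representing $\xi$. Put $N_1=C(X,z)$ and $N_2=C(X,0)$. Since $\delta z=0$, both contain $(X,0)$, and $d_X(N_1,N_2)=\xi$. The substructure $(M,0)$ is a model.

Let $\bar a$ enumerate $P$. Its types over $M$ in $N_1$ and $N_2$ differ, because $\xi\ne0$. They agree over every $B\subseteq M$ with $|B|<\kappa$, because $\xi$ vanishes on $P\cup\gen B$. So (2) fails.

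Now let $\bar x$ enumerate $X$, and let $M_0\subseteq M$ be a countably infinite model. The types of $\bar x$ over $M_0$ in $N_1$ and $N_2$ differ. Together with $M_0$, fewer than $\kappa$ entries of $\bar x$ generate a subcomplex of cardinality less than $\kappa$, and $\xi$ vanishes on it. So (1) fails.
\end{proof}

\begin{cor}\label{cor:equivalence}
The following are equivalent, where all classes are assumed to have amalgamation and countable L\"owenheim--Skolem number:
\begin{enumerate}
\item there is an $\omega_1$-strongly compact cardinal;
\item every tame AEC is short;
\item every tame AEC is fully tame.
\end{enumerate}
The equivalence remains true if (2) and (3) are restricted to $\omega$-stable, ${<}\aleph_0$-tame classes.
\end{cor}
\begin{proof}
Combine Fact \ref{fact:boney} and Theorem \ref{thm:complexes}. All three properties pass from $\kappa$ to larger cardinals, so restricting to regular $\kappa$ loses nothing.
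\end{proof}

In $\Kc$, shortness and full tameness fail together. To separate them we need an obstruction on which the base model has very little influence. We obtain one by replacing each vertex of a graph by a contractible fibre.

A \defterm{graph} consists of vertices and edges, each edge $e$ having two distinct endpoints $\partial_0e$ and $\partial_1e$. Parallel edges are allowed. A set of edges is \defterm{finitely orientable} if there is a finite-to-one map assigning to each of them one of its endpoints. For simple graphs this is a familiar reformulation of having countable colouring number in the sense of \cite{EH}.

\begin{Def}[Graphs of trees]
A model of $\Kt$ consists of a nonempty graph together with the following data.
\begin{enumerate}
\item For each vertex $v$, a nonempty tree $T_v$. To avoid confusion with the graph, its vertices are called \defterm{nodes} and its edges \defterm{segments}. Each segment of $T_v$ is labelled by an edge of the graph incident with $v$.
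\item For each edge $e$, a function $c_e:T_{\partial_0e}\times T_{\partial_1e}\to\ints/2$ on pairs of nodes, such that
\begin{equation}\label{eq:parity}
c_e(s,t)+c_e(s',t')=n_e(s,s')+n_e(t,t')\pmod 2.
\end{equation}
Here $n_e(s,s')$ is the number of segments labelled $e$ on the path from $s$ to $s'$.
\end{enumerate}
The universe consists of the vertices, edges and nodes. The vocabulary has the functions $\partial_0$ and $\partial_1$, the function sending each node of $T_v$ to $v$, and the ternary relation $c_e(s,t)=1$. It also has two binary functions, which send distinct nodes $s,t$ of the same tree to the second node, and to the label of the first segment, of the path from $s$ to $t$.
\end{Def}

Because the fibres are trees, the value of $c_e$ at one pair of nodes can be prescribed freely, and it determines $c_e$.

A substructure $A$ of a model consists of a subgraph and, for each of its vertices $v$, a possibly empty subtree of $T_v$ whose labels lie in $A$. We call $v$ \defterm{bare} in $A$ if this subtree is empty. A nonempty substructure is a model exactly when it has no bare vertices.

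Let $A$ be a common substructure of $N_1,N_2\in\Kt$. Choose a node $s^i_v$ over each vertex $v$ of $N_i$, in such a way that $s^1_v=s^2_v\in A$ whenever $v$ is a vertex of $A$ which is not bare. Call an edge $e\in A$ \defterm{twisted} if
\[
c_e^{N_1}(s^1_{\partial_0e},s^1_{\partial_1e})\neq c_e^{N_2}(s^2_{\partial_0e},s^2_{\partial_1e}).
\]
A twisted edge has at least one bare endpoint.

\begin{lem}\label{lem:twisted}
With this notation, the following hold.
\begin{enumerate}
\item Suppose $N_1$ and $N_2$ amalgamate over a substructure $A'\subseteq A$. Then there is a finite-to-one map assigning an endpoint to each twisted edge of $A'$, which never assigns a vertex $v$ with $s^1_v=s^2_v\in A'$.
\item Suppose there is a finite-to-one map assigning a bare endpoint to each twisted edge of $A$. Then $N_1$ and $N_2$ amalgamate over $A$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$: Let $f_i:N_i\to N$ agree on $A'$. For a vertex $v\in A'$, let $\gamma_v$ be the path in $N$ from $f_1(s^1_v)$ to $f_2(s^2_v)$. If $e\in A'$ is twisted, then by \eqref{eq:parity} the edge $f_1(e)$ labels a segment of $\gamma_v$ for some endpoint $v$ of $e$. Assign such a $v$ to $e$. Each path $\gamma_v$ is finite, and it has no segments when $s^1_v=s^2_v\in A'$.

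$(2)$: Assume that $N_1\cap N_2=A$. The graph of the amalgam $N$ is the union of the two graphs. Over a vertex outside $A$, keep the given tree. Over a vertex of $A$ which is not bare, take the union of the two trees along their common subtree. Over a bare vertex $v$, join the two trees by a new path from $s^1_v$ to $s^2_v$, with one segment for each edge assigned to $v$, labelled by that edge. If no edge is assigned to $v$, identify $s^1_v$ with $s^2_v$. In all cases we obtain a tree containing the given ones as subtrees.

For $e\in N_1$, define $c_e$ by giving it the same value as in $N_1$ at $(s^1_{\partial_0e},s^1_{\partial_1e})$. For $e\in N_2\setminus A$, use $N_2$ and the nodes $s^2_v$ in the same way. It remains to check that $c_e$ extends $c_e^{N_2}$ when $e\in A$. Consider the paths from $s^1_v$ to $s^2_v$ over the two endpoints $v$ of $e$. Together they contain exactly one segment labelled $e$ if $e$ is twisted, and none otherwise. So by \eqref{eq:parity}, $c_e$ and $c_e^{N_2}$ agree at $(s^2_{\partial_0e},s^2_{\partial_1e})$, and hence on all of the domain of $c_e^{N_2}$.
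\end{proof}

\begin{thm}\label{thm:trees}
$\Kt$ is an AEC with countable L\"owenheim--Skolem number, amalgamation, joint embedding and no maximal models. It is ${<}\aleph_0$-tame, fully ${<}\aleph_1$-tame, and stable in every infinite cardinal. For an uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\Kt$ is ${<}\kappa$-short;
\item if every set of fewer than $\kappa$ edges of a graph is finitely orientable, then so is the set of all its edges.
\end{enumerate}
\end{thm}
\begin{proof}
The union of a chain of trees is a tree, so $\Kt$ is closed under unions of chains. A nonempty substructure of a model becomes a model after adding one node over each bare vertex. Hence $\Kt$ is an AEC with countable L\"owenheim--Skolem number. If $A$ is a model or is empty, it has no twisted edges, so Lemma \ref{lem:twisted}(2) gives amalgamation and joint embedding. One can always add an isolated vertex with a single node, so there are no maximal models.

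Now let $p$ and $q$ be Galois types over a model $M$ with the same quantifier-free part. As in Remark \ref{rmk:reduction}, realize them by $\bar a$ in $N_1$ and $N_2$, and put $A=\gen{\bar aM}$. By Lemma \ref{lem:twisted}(2), we have $p=q$ provided that the following two conditions hold.
\begin{enumerate}
\item[(a)] Each bare vertex of $A$ is incident with only finitely many twisted edges whose other endpoint is not bare.
\item[(b)] The set $E^*$ of twisted edges with two bare endpoints is finitely orientable.
\end{enumerate}
We make two observations about these conditions.

First, (a) holds whenever $N_1$ and $N_2$ amalgamate over every countable substructure of $A$. Indeed, suppose that distinct edges $e_n$, for $n<\omega$, violate (a) at $w$, and let $v_n$ be their other endpoints. Let $A'$ be generated by the edges $e_n$ and the nodes $s^1_{v_n}=s^2_{v_n}$. The map provided by Lemma \ref{lem:twisted}(1) must send every $e_n$ to $w$, which is impossible.

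Second, every edge in $E^*$ is an entry of $\bar a$. Indeed, any other edge of $A$ either lies in $M$ or labels a segment of $A$. In both cases it has an endpoint which is not bare.

Suppose that $p$ and $q$ agree over every countable subset of $M$. Every countable substructure of $A$ lies in $\gen{\bar aB}$ for some countable $B\subseteq M$, so (a) holds. Lemma \ref{lem:twisted}(1), applied to $A'=\gen{\bar a}\supseteq E^*$, gives (b). Hence $p=q$. This proves that $\Kt$ is fully ${<}\aleph_1$-tame.

Suppose next that $\bar a$ is finite. Over each vertex, the nodes of $A$ form the subtree spanned by the nodes in $M$ and the nodes in $\bar a$. So $A$ has only finitely many nodes and segments outside $M$, and therefore $A\setminus M$ is finite. An edge with a bare endpoint lies outside $M$, so (a) and (b) hold trivially. Thus the Galois type of a finite tuple over $M$ is determined by its quantifier-free type, which gives ${<}\aleph_0$-tameness. By \eqref{eq:parity}, the structure $A$ is described over $M$ by finitely much data involving finitely many elements of $M$. So there are at most $|M|+\aleph_0$ such types, which gives stability.

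Assume (2), and suppose that $p$ and $q$ agree on every set of fewer than $\kappa$ coordinates. Every countable substructure of $A$ lies in $\gen{\bar a'M}$ for some countable subsequence $\bar a'$, so (a) holds. By Lemma \ref{lem:twisted}(1), every subset of $E^*$ of cardinality less than $\kappa$ is finitely orientable. So (2) gives (b), and $p=q$. This proves (1).

Conversely, let $\Gamma$ be a counterexample to (2), and let $M$ be any model. For $i=1,2$, let $N_i$ be the disjoint union of $M$ and $\Gamma$, with a one-node tree over each vertex of $\Gamma$, and with $c_e=i \bmod 2$ for each edge $e$ of $\Gamma$. Let $\bar a$ enumerate the edges of $\Gamma$, and let $\bar a'$ be a subsequence. In $\gen{\bar a'M}$, the vertices outside $M$ are bare, and the twisted edges are exactly the entries of $\bar a'$. By Lemma \ref{lem:twisted}, the types of $\bar a'$ over $M$ in $N_1$ and $N_2$ agree if and only if these entries form a finitely orientable set. So the two types of $\bar a$ are distinct, although they agree on every set of fewer than $\kappa$ coordinates.
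\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[A mapping telescope]
Let $X$ be a triangulation of the telescope of the degree two maps $S^1\to S^1\to\cdots$. Every finite subcomplex of $X$ lies in a finite telescope, which is homotopy equivalent to a circle. So every class in $H^2(X)\cong\mathrm{Ext}(\ints[1/2],\ints)$ vanishes on all finite subcomplexes. This group has the cardinality of the continuum.

Let $\bar x$ enumerate $X$, and let $z$ run through representatives of these classes. By Lemma \ref{lem:obstruction}, the models $C(X,z)$ of $\Kc$ give continuum many Galois types of the countable sequence $\bar x$ over the empty set, all with the same finite restrictions. In topological terms, these types correspond to the phantom maps $X\to K(\ints,2)$.
\end{eg}

The next graph is a standard example of incompactness for the colouring number. We include the verification.

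\begin{eg}[Ladder systems]\label{eg:ladder}
Let $\kappa$ be regular and uncountable. Let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$ which does not reflect, meaning that $S\cap\gamma$ is nonstationary in each $\gamma<\kappa$ of uncountable cofinality. For each $\delta\in S$, choose a cofinal subset $C_\delta\subseteq\delta$ of order type $\omega$. Consider the graph on $\kappa$ with an edge $\{\eta,\delta\}$ whenever $\delta\in S$ and $\eta\in C_\delta$.

The set of all edges is not finitely orientable. Otherwise each $\delta\in S$ would have an edge $\{\eta,\delta\}$, with $\eta\in C_\delta$, assigned to $\eta$. This would give a finite-to-one regressive function on $S$, contrary to Fodor's lemma.

We show by induction on $\gamma<\kappa$ that the edges with both endpoints below $\gamma$ are finitely orientable. At a successor step, assign each new edge to its lower endpoint. Each vertex receives at most one new edge.

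If $\gamma$ is a limit, choose a closed unbounded set $D\subseteq\gamma$ which contains $0$ and misses $S$. When $\gamma$ has cofinality $\omega$, we can use $0$ and a cofinal sequence of successor ordinals. The intervals $[\alpha,\alpha')$ between consecutive members of $D$ partition $\gamma$. For the edges inside one such interval, use the assignment given by the inductive hypothesis for $\alpha'$. Any other edge has its upper endpoint $\delta$ in some interval $(\alpha,\alpha')$ and its lower endpoint in the finite set $C_\delta\cap\alpha$. Assign it to $\delta$. The resulting map is finite-to-one.

Since $\kappa$ is regular, every set of fewer than $\kappa$ edges is finitely orientable. By Theorem \ref{thm:trees}, $\Kt$ is not ${<}\kappa$-short.
\end{eg}

\begin{cor}\label{cor:L}
The fully ${<}\aleph_1$-tame class $\Kt$ is not ${<}\aleph_1$-short. If $\square_\mu$ holds for arbitrarily large $\mu$, and in particular if $V=L$, then $\Kt$ is not ${<}\kappa$-short for any $\kappa$.
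\end{cor}
\begin{proof}
For the first statement, apply Example \ref{eg:ladder} to the set of countable limit ordinals. For the second, $\square_\mu$ implies that every stationary subset of $\mu^+$ contains a stationary set which does not reflect \cite{CFM}. So Example \ref{eg:ladder} applies to $\kappa=\mu^+$ for arbitrarily large $\mu$. In $L$, the principle $\square_\mu$ holds for every infinite $\mu$ by \cite{Jensen}.
\end{proof}

\begin{rmk}
Together with Boney's theorem, Corollary \ref{cor:L} shows that Question \ref{question:main}(2) is independent of ZFC, provided a proper class of strongly compact cardinals is consistent. Some hypothesis beyond ZFC is therefore needed in its second statement. We have not determined the exact large cardinal strength of a positive answer to Question \ref{question:main}(2), as Corollary \ref{cor:equivalence} does for Question \ref{question:main}(1) in the case of countable L\"owenheim--Skolem number.
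\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM}
Joan Bagaria and Menachem Magidor.
\newblock Group radicals and strongly compact cardinals.
\newblock {\em Transactions of the American Mathematical Society}, 366:1857--1877, 2014.

\bibitem{Baldwin}
John T. Baldwin.
\newblock {\em Categoricity}, volume 50 of University Lecture Series.
\newblock American Mathematical Society, 2009.

\bibitem{BK}
John T. Baldwin and Alexei Kolesnikov.
\newblock Categoricity, amalgamation, and tameness.
\newblock {\em Israel Journal of Mathematics}, 170:411--443, 2009.

\bibitem{BS}
John T. Baldwin and Saharon Shelah.
\newblock Examples of non-locality.
\newblock {\em Journal of Symbolic Logic}, 73:765--782, 2008.

\bibitem{Boney}
Will Boney.
\newblock Tameness from large cardinal axioms.
\newblock {\em Journal of Symbolic Logic}, 79:1092--1119, 2014.

\bibitem{BG}
Will Boney and Rami Grossberg.
\newblock Forking in short and tame abstract elementary classes.
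\newblock {\em Annals of Pure and Applied Logic}, 168:1517--1551, 2017.

\bibitem{BU}
Will Boney and Spencer Unger.
\newblock Large cardinal axioms from tameness in AECs.
\newblock {\em Proceedings of the American Mathematical Society}, 145:4517--4532, 2017.

\bibitem{BV}
Will Boney and Sebastien Vasey.
\newblock A survey on tame abstract elementary classes.
\newblock In {\em Beyond First Order Model Theory}. CRC Press, 2017.

\bibitem{CY}
Tim Campion and Jinhe Ye.
\newblock Homotopy types of abstract elementary classes.
\newblock {\em arXiv preprint}, September 2019.

\bibitem{CFM}
James Cummings, Matthew Foreman, and Menachem Magidor.
\newblock Squares, scales and stationary reflection.
\newblock {\em Journal of Mathematical Logic}, 1:35--98, 2001.

\bibitem{Eda}
Katsuya Eda.
\newblock A Boolean power and a direct product of abelian groups.
\newblock {\em Tsukuba Journal of Mathematics}, 6:187--193, 1982.

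\bibitem{EM}
Paul C. Eklof and Alan H. Mekler.
\newblock {\em Almost Free Modules: Set-theoretic Methods}.
\newblock North-Holland, revised edition, 2002.

\bibitem{EH}
Paul Erd\H{o}s and Andr\'as Hajnal.
\newblock On chromatic number of graphs and set-systems.
\newblock {\em Acta Mathematica Academiae Scientiarum Hungaricae}, 17:61--99, 1966.

\bibitem{GV}
Rami Grossberg and Monica VanDieren.
\newblock Galois-stability for tame abstract elementary classes.
\newblock {\em Journal of Mathematical Logic}, 6:25--48, 2006.

\bibitem{HS}
Bradd Hart and Saharon Shelah.
\newblock Categoricity over $P$ for first order $T$ or categoricity for $\phi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$.
\newblock {\em Israel Journal of Mathematics}, 70:219--235, 1990.

\bibitem{HMW}
Daniel Herden, Marcos Mazari-Armida, and Michael D. Walton.
\newblock Examples of non-tame abstract elementary classes of abelian groups.
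\newblock {\em arXiv preprint arXiv:2605.07893}, 2026.

\bibitem{Jensen}
Ronald B. Jensen.
\newblock The fine structure of the constructible hierarchy.
\newblock {\em Annals of Mathematical Logic}, 4:229--308, 1972.

\bibitem{Vasey}
Sebastien Vasey.
\newblock Building independence relations in abstract elementary classes.
\newblock {\em Annals of Pure and Applied Logic}, 167:1029--1092, 2016.

\end{thebibliography}

\end{document}
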